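\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}{Example}

\newcommand{\nat}{\mathbf{N}}
\newcommand{\hd}{\mathsf{head}}
\newcommand{\tl}{\mathsf{tail}}
\newcommand{\Obs}{\mathsf{Obs}}
\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\fib}{\mathsf{Fib}}
\newcommand{\zeros}{\mathsf{zeros}}
\newcommand{\ones}{\mathsf{ones}}
\newcommand{\chk}{\mathsf{chk}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\TT}{\mathbf{T}_s}
\newcommand{\at}{\mathbin{@}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Well-definedness of Streams\\ by Normalization and Relative Termination}
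\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stream specification is well-defined if its equations have exactly one
solution. Zantema gave a sufficient condition: termination of a term rewriting
system called the observational variant.

We give a condition that is necessary and sufficient. Every proper
specification can be transformed to a single rewrite rule that terminates
relative to a fixed finite system exactly if the specification is well-defined.
Relative termination cannot be replaced by termination, since well-definedness
turns out to be $\Pi^1_1$-complete. We also weaken the hypothesis of Zantema's
theorem to weak normalization, with case analysis if the data type is finite.

These results concern models that are closed under tail. The original definition
omits this requirement, and we show that the original theorem fails without it.
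For that definition we prove that having a unique model is equivalent to
productivity, and to termination of an explicit finite system. This settles a
conjecture of Zantema.
\end{abstract}

\section{Introduction}

A stream is an infinite sequence of data elements. Writing $d:s$ for the stream
with first element $d$ and remainder $s$, one can describe many streams by a few
equations. A standard example is the Fibonacci stream:
\begin{equation}\label{eqfib}
\begin{array}{rclrcl}
\fib &=& f(\fib) & \qquad g(0,\sigma) &=& 0:1:f(\sigma)\\
f(x:\sigma) &=& g(x,\sigma) & g(1,\sigma) &=& 0:f(\sigma).
\end{array}
\end{equation}
Rewriting $\fib$ by these equations never produces an element. Nevertheless the
equations have exactly one solution: the specification is \emph{well-defined}.

Zantema \cite{Z10} associates to a specification a term rewriting system (TRS),
its \emph{observational variant}, which computes with two extra symbols $\hd$
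and $\tl$. His main theorem \cite[Theorem 5.1]{Z10} concludes well-definedness
from termination of this TRS. As he points out, the converse fails, for instance
for (\ref{eqfib}). In this paper we determine which kind of termination captures
well-definedness exactly.

One point about the definition comes first. A model interprets the symbols on a
set $S$ of streams. The equation for $f(x:\sigma)$ only says something about a
stream if its tail is in $S$, too. Closure of $S$ under tail is asked for in
\cite[Section 8]{Z10}, but it is not part of the definition of a model there, and
without it the main theorem of \cite{Z10} is false (Example \ref{excounter}). We
include it in the definition, and call the models of the original definition
\emph{loose}. Our results on proper specifications are the following.
\begin{itemize}
\item Weak normalization of the observational variant on ground data terms
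implies well-definedness. If the data type is finite, case analysis may be used
during normalization (Theorem \ref{thmwn}). This repairs and strengthens
Zantema's theorem, and applies to (\ref{eqfib}) as it stands.
\item Our main theorem gives a sound and complete transformation from
well-definedness to relative termination (Theorem \ref{main}). It covers both
existence and uniqueness of the solution, and allows infinite data types.
\item This is optimal. Well-definedness is $\Pi^1_1$-complete, already for
boolean streams, where \cite{Z10} expected $\Pi^0_2$-completeness. So no
computable transformation to termination of finite TRSs is sound and complete.
The boolean streams having a well-defined specification are exactly the
hyperarithmetical ones (Theorems \ref{thmhard} and \ref{thmhyp}).
\item For polymorphic specifications the observational variant itself is
complete, if termination is replaced by outermost termination
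(Theorem \ref{thmpoly}).
\item A specification has exactly one loose model if and only if it is
productive, if and only if an explicit finite TRS terminates on ground terms
(Theorem \ref{thmloose}). The conjecture from \cite[Section 9]{Z10} follows
(Corollary \ref{corconj}).
\end{itemize}

The closest work on complexity is by Endrullis, Hendriks and Bakhshi
\cite{EHB12}, continued with Ro\c{s}u in \cite{EHBR14}. They allow arbitrary
equations, and ask whether one given term has a unique solution. They show that
this problem is $\Pi^1_1$-hard, $\Sigma^1_1$-hard, and in $\Delta^1_2$. Our
problem concerns uniqueness of the whole model, and the main theorem shows that
it is strictly easier. For the lower bound we take from \cite{EHB12} the
simulation of oracle machines on streams, and the idea of making a discontinuous
function unique by prescribing its value on the stream of zeros. What we add is a
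way to do this by orthogonal equations that fix the value of every ground term.
The rank argument in the main theorem is a form of the classical argument for
Lusin's theorem that sets of unicity are coanalytic \cite[18.11]{K95}.

Normalization of all observations was studied by Ro\c{s}u and Lucanu \cite{RL14}
under the name behavioral productivity. They relate it to a proof-theoretic
notion of being well-specified. Theorem \ref{thmwn} is about models, so we also
have to prove that the computed functions respect equality of streams. Our case
analysis is related to the parallel conditional \cite{P77}, and is a directed
version of a rule that is applied by hand in \cite[Section 8]{Z10}.

For specifications built from $\mathsf{zip}$ and `$:$' only, unique solvability
is known to coincide with productivity \cite{GEHKM12}. A complete transformation
from productivity to context-sensitive termination was given by Endrullis and
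Hendriks \cite{EH11}. The TRS in Theorem \ref{thmloose} is a simple variation on
their idea; the new part of that theorem is the connection to models.

Sections \ref{secspec} and \ref{secobs} introduce specifications, models and the
observational variant. Section \ref{secwn} deals with normalization. The main
theorem is proved in Section \ref{secmain}, and its optimality in Section
\ref{secopt}. Sections \ref{secpoly} and \ref{secloose} treat polymorphic
specifications and loose models, and Section \ref{secconcl} concludes.

\section{Specifications and Their Models}\label{secspec}

We use the format of \cite{Z10}, which is based on \cite{EGH08}; for rewriting
terminology see \cite{T03}. All terms are well-sorted. There is a sort of data and
a sort of streams. The data are given by a signature $\Sigma_d$ and a terminating
orthogonal TRS $R_d$ over it, and $D$ is the set of its ground normal forms. A
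symbol $f$ of the stream signature $\Sigma_s$ takes $n\ge0$ data arguments and
$m\ge0$ stream arguments, and yields a stream. We write $\TT$ for the set of
ground stream terms over $\Sigma_d\cup\Sigma_s\cup\{:\}$.

\begin{defi}
A \emph{proper stream specification} $(\Sigma_d,\Sigma_s,R_d,R_s)$ has a set
$R_s$ of equations over $\Sigma_d\cup\Sigma_s\cup\{:\}$ of the shape
\begin{equation}\label{eqshape}
f(u_1,\dots,u_n,t_1,\dots,t_m)=r,
\end{equation}
where $f\in\Sigma_s$, the $u_i$ are data terms, and every $t_i$ is $\sigma_i$ or
$x_i:\sigma_i$ for variables $x_i,\sigma_i$. It is required that
\begin{itemize}
\item $R_s\cup R_d$ is an orthogonal TRS, and
\item for every $f\in\Sigma_s$, every tuple in $D^n$ is an instance of
$(u_1,\dots,u_n)$ for some equation for $f$.
\end{itemize}
\end{defi}

From now on a \emph{specification} is a finite proper stream specification. To
exclude trivial cases we assume $\#D\ge2$ and $\TT\neq\emptyset$. A specification
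is \emph{boolean} if $\Sigma_d=\{0,1\}$ and $R_d=\emptyset$.

Orthogonality has two consequences that we use freely. Substituting elements of
$D$ for the variables of $u_i$ yields an element of $D$. And since the stream
arguments of two equations for $f$ always unify, every tuple in $D^n$ matches the
data arguments of exactly one equation for $f$.

Let $\Sigma=\Sigma_d\cup\Sigma_s\cup\{:,\hd,\tl\}$, where $\hd$ and $\tl$ are
fresh. Terms are over $\Sigma$ unless stated otherwise. Contexts are ground and
have one hole. The symbols outside $\Sigma_s$ have a \emph{standard
interpretation} on $D$ and $D^\omega$: a data symbol is applied and the result is
normalized, `$:$' prefixes an element, $\hd$ gives the first element, and $\tl$
removes it. We abbreviate $\hd(\tl^n(t))$ to $t\at n$.

\begin{defi}\label{defmodel}
Consider a set $S\subseteq D^\omega$ closed under prefixing, with functions
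$[f]:D^n\times S^m\to S$ for $f\in\Sigma_s$, such that the equations of $R_s$ hold
for all values of the variables in $D$ and $S$. This structure is
\begin{itemize}
\item a \emph{model} if $S$ is closed under tail and every element of $S$ is the
value $[t]$ of a ground term $t$ over $\Sigma$;
\item a \emph{loose model} if $S=\{[t]\mid t\in\TT\}$.
\end{itemize}
A specification is \emph{well-defined} if it has exactly one model.
\end{defi}

Read literally, the definition of well-definedness in \cite{Z10} asks for exactly
one loose model. We return to that property in Section \ref{secloose}.

\section{The Observational Variant}\label{secobs}

For an equation $\ell=r$ of the shape (\ref{eqshape}) let
$\ell^*=f(u_1,\dots,u_n,\sigma_1,\dots,\sigma_m)$. Let $r^*$ be obtained from $r$
by substituting $\hd(\sigma_i)$ for $x_i$ and $\tl(\sigma_i)$ for $\sigma_i$,
simultaneously for all $i$ with $t_i=x_i:\sigma_i$.

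\begin{defi}[\cite{Z10}]
The TRS $\Obs(R_s)$ has the rules $\hd(x:\sigma)\to x$ and
$\tl(x:\sigma)\to\sigma$, and for every equation $\ell=r$ the rules
\begin{itemize}
\item $\hd(\ell^*)\to u$ and $\tl(\ell^*)\to t$, if $r^*=u:t$;
\item $\hd(\ell^*)\to\hd(r^*)$ and $\tl(\ell^*)\to\tl(r^*)$, otherwise.
\end{itemize}
\end{defi}

Unless another TRS is mentioned, $\to$ refers to $\Obs(R_s)\cup R_d$. In a ground
term in $R_d$-normal form, an innermost occurrence of $\hd$ or $\tl$ is the root of
a redex. Hence the ground data terms in normal form are just the elements of $D$.

\begin{example}\label{excounter}
Take the boolean specification
\[ c=f(c),\qquad f(x:\sigma)=0:c. \]
Apart from the rules for `$:$', its observational variant consists of
\[ \hd(c)\to\hd(f(c)),\quad \tl(c)\to\tl(f(c)),\quad
\hd(f(\sigma))\to0,\quad \tl(f(\sigma))\to c. \]
The first two rules preserve the number of symbols $\hd$ and $\tl$, and decrease
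the number of subterms $\hd(c)$ and $\tl(c)$. All other rules decrease the former
number. So the TRS terminates.

Now let $\alpha$ be any stream that is not eventually periodic, and put
$S=\{w\alpha\mid w\in\{0,1\}^*\}$. Define $[c]=[f](\alpha)=\alpha$, and
$[f](w\alpha)=0\alpha$ for nonempty $w$. This is a loose model, as $x:\sigma$ never
has the value $\alpha$ for $\sigma\in S$. So there are uncountably many loose
models, and \cite[Theorem 5.1]{Z10} does not hold for the literal definition. Its
uniqueness proof would apply the equation for $f$ to $\hd(c):\tl(c)$, although
the tail of $\alpha$ is not in $S$.
\end{example}

The next lemma describes models in terms of the observational variant. A map $v$
from ground data terms to $D$ is extended to ground stream terms by
$v(t)(n)=v(t\at n)$. We call $v$ a \emph{valuation} if
\begin{itemize}
\item[(V1)] $v(d)=d$ for $d\in D$;
\item[(V2)] $u\to u'$ implies $v(u)=v(u')$, for ground data terms $u,u'$;
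\item[(V3)] $v(a)=v(b)$ implies $v(C[a])=v(C[b])$, for ground terms $a,b$ of equal
sort and contexts $C$ for which $C[a]$ is a data term.
\end{itemize}

\begin{lem}\label{lemval}
Mapping a model to its interpretation of the ground data terms is a bijection
from models to valuations.
\end{lem}
\begin{proof}
In a model every $s\in S$ equals $s(0):s'$ for some $s'\in S$. So $\ell^*=r^*$
holds for every equation $\ell=r$, and hence all rules of $\Obs(R_s)\cup R_d$ hold.
This gives (V2), while (V1) and (V3) are clear. The valuation determines $[t]$ for
every ground stream term $t$, and therefore determines the model.

Conversely, let $v$ be a valuation and let $S$ be the set of all streams $v(t)$.
Applying (V2) and (V3) below $\hd(\tl^n(\cdot))$ shows that they also hold for
stream terms. So for every $g\in\Sigma$ we may define an operation by
$[g](v(a_1),\dots,v(a_j))=v(g(a_1,\dots,a_j))$. Outside $\Sigma_s$ this is the
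standard interpretation: for $\Sigma_d$ by (V1) and (V2), for $\hd$ and $\tl$ by the
definition of $v(t)$, and for `$:$' by its two rules. In particular $S$ is closed
under prefixing and tail. All elements are values of ground terms, so by (V2) all
rules of $\Obs(R_s)$ hold. Thus $\ell^*$ and $r^*$ always have the same head and the
same tail. Assigning the value of $t_i$ to $\sigma_i$ shows that $\ell=r$ holds.
\end{proof}

\section{Normalization and Case Analysis}\label{secwn}

Let $\Downarrow$ be the least relation between ground data terms and elements of
$D$ such that
\begin{itemize}
\item[(E1)] $d\Downarrow d$;
\item[(E2)] if $u\to u'$ and $u'\Downarrow d$, then $u\Downarrow d$;
\item[(E3)] if $D$ is finite and $C[e]\Downarrow d$ for all $e\in D$, then
$C[u]\Downarrow d$ for every ground data term $u$.
\end{itemize}
We say that $u$ \emph{evaluates} if $u\Downarrow d$ for some $d$.

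\begin{thm}\label{thmwn}
If every ground data term evaluates, then the specification is well-defined. In
particular this is the case if every ground data term has a normal form with
respect to $\Obs(R_s)\cup R_d$.
\end{thm}

Before giving the proof we apply the theorem to the example that shows
incompleteness in \cite{Z10}. Note that $u\Downarrow e$ and $C[e]\Downarrow d$
imply $C[u]\Downarrow d$: put the derivation of $u\Downarrow e$ in the context $C$.

\begin{example}
Consider (\ref{eqfib}). Call a ground stream term $t$ \emph{$k$-good} if $t\at i$
evaluates for all $i<k$. We show by induction on $k$ that then $f(t)$ is
$(k+1)$-good. We have $f(t)\at i\to g(\hd(t),\tl(t))\at i$. For $i=0$ this evaluates
to $0$ by (E3). If $k>0$, then $\hd(t)\Downarrow d$ for some $d$, and $f(\tl(t))$ is
$k$-good by the induction hypothesis. Since $\tl(g(d,\tl(t)))$ rewrites to
$1:f(\tl(t))$ or to $f(\tl(t))$, the term $f(t)\at i$ also evaluates for
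$1\le i\le k$.

As $\fib\at i\to f(\fib)\at i$, it follows that $\fib$ is $k$-good for all $k$. By
structural induction the same holds for every ground stream term, and every
ground data term evaluates. So (\ref{eqfib}) is well-defined. The same argument
applies to the unfolded fixed point specification of the Kolakoski stream from
\cite{Z10}.
\end{example}

In any model $u\Downarrow d$ implies $[u]=d$, by induction on the derivation. So
under the hypothesis of the theorem there is at most one model, and it remains to
construct a valuation. The plan is as follows.
\begin{itemize}
\item We iterate the equations, starting from arbitrary total functions.
\item We collect the values that a term can get from late iterates, allowing
errors at late positions of all intermediate streams.
\item We show that for a term that evaluates only one value is left. The tolerance
for errors then yields (V3).
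\end{itemize}

For $k\in\nat$ we interpret every $g\in\Sigma$ by an operation $g_k$ on $D$ and
$D^\omega$, and write $[a]_k^\beta$ for the resulting value of a term $a$ under an
assignment $\beta$. Outside $\Sigma_s$ we take the standard interpretation. For
$f\in\Sigma_s$ we choose $f_0$ arbitrarily, and define $f_{k+1}$ by
$[\ell^*]_{k+1}^\beta=[r^*]_k^\beta$ for the equations $\ell=r$ for $f$. This covers
every tuple of arguments exactly once. It follows that
\begin{equation}\label{eqstep}
[\ell]_{k+1}^\beta=[r]_k^\beta\quad\text{for every rule $\ell\to r$ of
$\Obs(R_s)\cup R_d$.}
\end{equation}
For $N\ge1$ and a ground term $a=g(a_1,\dots,a_j)$ we define a set $V_N(a)$ by
recursion. Let
\[ B=\{g_k(b_1,\dots,b_j)\mid k\ge N,\ b_i\in V_N(a_i)\text{ for all }i\}. \]
If $a$ is a data term, then $V_N(a)=B$. If $a$ is a stream term, then $V_N(a)$
consists of all streams that agree with a member of $B$ on the first $N$ positions.
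These sets are nonempty and decrease as $N$ grows, and $V_N(d)=\{d\}$ for $d\in D$.
By induction on $C$, for $M\ge N$ we have
\begin{equation}\label{eqmono}
V_M(a)\subseteq V_N(b)\ \Longrightarrow\ V_M(C[a])\subseteq V_N(C[b]).
\end{equation}

\begin{lem}\label{lemstep}
If $a\to b$ for ground terms $a,b$, then $V_{N+1}(a)\subseteq V_N(b)$.
\end{lem}
\begin{proof}
By (\ref{eqmono}) we may assume that $a=\ell\rho$ and $b=r\rho$ for a rule
$\ell\to r$. The term $\ell$ is linear. Either it is a term over $\Sigma_d$, or it
is $\hd(\ell')$ or $\tl(\ell')$, where $\ell'$ has its root in $\Sigma_s\cup\{:\}$
and only variables and terms over $\Sigma_d$ as arguments.

Let $z\in V_{N+1}(\ell\rho)$. Unfolding the definition along $\ell$ gives
$k\ge N+1$ and an assignment $\beta$ with $\beta(y)\in V_{N+1}(y\rho)$ for all
variables $y$ of $\ell$, such that $z=[\ell]_k^\beta$ if $\ell$ is a data term, and
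$z$ agrees with $[\ell]_k^\beta$ on the first $N$ positions otherwise. By
(\ref{eqstep}) we have $[\ell]_k^\beta=[r]_{k-1}^\beta$, and this is in $V_N(r\rho)$
by induction on $r$. In both cases $z\in V_N(r\rho)$ follows.
\end{proof}

\begin{lem}\label{lemsingle}
If $u\Downarrow d$, then $V_N(u)=\{d\}$ for all sufficiently large $N$.
\end{lem}
\begin{proof}
We use induction on the derivation. The case (E1) is clear, and (E2) follows from
Lemma \ref{lemstep}. For (E3), the hole occurs only once, so
$V_N(C[u])\subseteq\bigcup_{e\in D}V_N(C[e])$. As $D$ is finite, the right-hand side
is $\{d\}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmwn}]
By Lemma \ref{lemsingle} we can define $v(u)$ by $V_N(u)=\{v(u)\}$ for large $N$.
Then (V1) holds, and (V2) follows from Lemma \ref{lemstep}.

For (V3) let $v(a)=v(b)$, and choose $N$ such that $V_N(C[b])=\{v(C[b])\}$. By
(\ref{eqmono}) it suffices to find $M\ge N$ with $V_M(a)\subseteq V_N(b)$. For data
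terms any large $M$ will do. For stream terms choose $M\ge N$ such that
$V_M(a\at i)$ and $V_M(b\at i)$ are singletons for all $i<N$. If $s\in V_M(a)$, then
$s(i)\in V_M(a\at i)$, and similarly for $b$. So all members of $V_M(a)\cup V_M(b)$
agree with $v(a)=v(b)$ on the first $N$ positions. Since $V_M(b)$ is a nonempty
subset of $V_N(b)$, and membership of $V_N(b)$ only depends on these positions, we
get $V_M(a)\subseteq V_N(b)$. Now Lemma \ref{lemval} provides a model.
\end{proof}

\section{The Main Theorem}\label{secmain}

A rule \emph{terminates relative to} a TRS $Q$ if no reduction using this rule and
the rules of $Q$ applies the rule infinitely often. Our main theorem also mentions
a decidable relation $\rightsquigarrow$ on finite objects, which is defined from the
observational variant in Definition \ref{defdiv} below.

\begin{thm}\label{main}
There are a finite TRS $Q$ and a computable map assigning a rewrite rule to every
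specification, such that the following are equivalent:
\begin{enumerate}
\item the specification is well-defined;
\item its relation $\rightsquigarrow$ is terminating;
\item its rule terminates relative to $Q$.
\end{enumerate}
\end{thm}

It is not surprising that uniqueness can be expressed by termination, since an
infinite reduction can build two different models step by step. The difficulty is
that the \emph{absence} of models has to cause an infinite reduction as well. The
proof has three steps.
\begin{itemize}
\item We represent the models as the infinite branches of a decidable tree.
\item We show that a tree with no infinite branch, or with more than one, has a map
to itself that moves all nodes of some level.
\item We let an infinite reduction build such a map.
\end{itemize}

A \emph{question} is a ground data term $u$, or a pair $(t,t')$ of ground stream
terms. An \emph{answer} to $u$ is an element of $D$. An answer to $(t,t')$ is an
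element of $\nat\cup\{\infty\}$, meant to be the first position where the two
streams differ. Fix a computable enumeration $q_0,q_1,\dots$ of all questions,
without repetitions.

\begin{defi}
Let $A$ be a finite or infinite sequence of answers to $q_0,q_1,\dots$, and write
$A(q)$ for the answer to $q$. We call $A$ a \emph{table} if it satisfies every
instance of the following conditions in which all questions that occur are answered:
\begin{itemize}
\item[(T1)] $A(d)=d$ for $d\in D$;
\item[(T2)] if $u\to u'$, then $A(u)=A(u')$;
\item[(T3)] if $A(u)=A(u')$, then $A(C[u])=A(C[u'])$;\\
if $A(t,t')=\infty$, then $A(C[t])=A(C[t'])$;
\item[(T4)] if $n<A(t,t')$, then $A(t\at n)=A(t'\at n)$;\\
if $n=A(t,t')$, then $A(t\at n)\ne A(t'\at n)$.
\end{itemize}
Here $n\in\nat$, and $C$ ranges over contexts yielding data terms.
\end{defi}

For a finite sequence there are finitely many instances to check, and they can be
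read off from the questions answered. So the finite tables form a decidable
\emph{tree}, by which we mean a nonempty prefix-closed set of finite sequences over
a countable set. Its infinite branches are the infinite tables.

\begin{lem}\label{lemtable}
The infinite tables correspond bijectively to the models.
\end{lem}
\begin{proof}
Let $A$ answer all questions, and let $v$ be its restriction to data terms.
Condition (T4) says that $A(t,t')$ is the least $n$ with $v(t)(n)\neq v(t')(n)$, and
$\infty$ if there is none. So for a given $v$ there is exactly one way to satisfy
(T4). Given (T4), the conditions (T1)--(T3) are (V1)--(V3). Now apply Lemma
\ref{lemval}.
\end{proof}

A \emph{diversion at level $n$} of a tree $T$ is a map $h:T\to T$ that preserves
length and the prefix order, and satisfies $h(p)\ne p$ for all $p\in T$ of length
$n$. We write $|p|$ for the length of $p$, and $p|_i$ for its prefix of length $i$.

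\begin{lem}\label{lemdiv}
A tree has exactly one infinite branch if and only if it has no diversion at any
level.
\end{lem}
\begin{proof}
Suppose $A$ is the only infinite branch. A map preserving length and prefix order
sends $A$ to an infinite branch, hence to $A$. So it fixes $A|_n$ for every $n$, and
is not a diversion.

Suppose $A$ and $B$ are distinct infinite branches, and let $n$ be least such that
$A|_n\ne B|_n$. Put $h(p)=B|_{|p|}$ if $A|_n$ is a prefix of $p$, and
$h(p)=A|_{|p|}$ otherwise. Since $A|_{n-1}=B|_{n-1}$, this map preserves the prefix
order. It is a diversion at level $n$.

Finally, suppose there is no infinite branch. Then every node has an ordinal rank
\[ \rk(p)=\sup\{\rk(p')+1\mid p'\text{ is a child of }p\}. \]
Write the rank of the root as $\lambda+m$, where $m\in\nat$ and $\lambda$ is zero or a
limit ordinal. A node of rank $\gamma+1$ has a child of rank $\gamma$, so there is a
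node $a$ of length $m$ and rank $\lambda$. Ranks decrease along edges, so every node
of length $m+1$ has rank less than $\lambda$. We define a diversion at level $m+1$.
\begin{itemize}
\item For $|p|\le m$ put $h(p)=a|_{|p|}$.
\item For $|p|=m+1$ we have $\rk(p)<\lambda$. So $\lambda$ is a limit, and the ranks
of the children of $a$ are unbounded in $\lambda$. Let $h(p)$ be a child of $a$ with
$\rk(h(p))>\rk(p)$. In particular $h(p)\ne p$.
\item For longer nodes we maintain $\rk(h(p))\ge\rk(p)$. If $p'$ is a child of $p$,
then $\rk(p')<\rk(h(p))$, so $h(p)$ has a child of rank at least $\rk(p')$. Take such
a child as $h(p')$. \qedhere
\end{itemize}
\end{proof}

Fix a computable enumeration $p_0,p_1,\dots$ of all finite sequences of answers.

\begin{defi}\label{defdiv}
A \emph{partial diversion} is a triple $(n,k,h)$, where $h$ maps the tables among
$p_0,\dots,p_{k-1}$ to tables, preserves length and prefix order, and fixes no table
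of length $n$. For partial diversions we define
$(n,k,h)\rightsquigarrow(n,k+1,h')$ if $h'$ extends $h$.
\end{defi}

\begin{proof}[Proof of Theorem \ref{main}]
The union of the maps in an infinite $\rightsquigarrow$-reduction is a diversion of
the tree of finite tables. Conversely, the restrictions of a diversion form an
infinite reduction. So 1 and 2 are equivalent by Lemmas \ref{lemtable} and
\ref{lemdiv}.

For 3 we let the relative rules guess numbers, following \cite{EGZ09}. Code
specifications and partial diversions by natural numbers, and let
$y\mapsto((y)_0,(y)_1)$ be a primitive recursive bijection $\nat\to\nat^2$. All
constructions above are effective in the specification. So there is a program that,
for the code $e$ of a specification, halts on $(e,a,b)$ exactly if
$a\rightsquigarrow b$. Let $\pi(e,x,y)$ be $1$ if this program halts on
$(e,(x)_0,(y)_0)$ within $(y)_1$ steps, and $0$ otherwise. This function is primitive
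recursive. A primitive recursive definition of it is a finite TRS $Q_0$ over a sort
of numbers, which computes $\pi$ on the numerals $\underline{i}=\suc^i(0)$ and
preserves the numerical value of every ground term.

Add symbols $F$ and $G$, each having a new result sort. Let $Q$ consist of $Q_0$ and
$G(y)\to G(\suc(y))$. To the specification with code $e$ we assign the rule
\begin{equation}\label{eqrule}
F(\underline1,x,G(y))\ \to\ F(\pi(\underline e,x,y),\,y,\,G(0)).
\end{equation}
Given $a_0\rightsquigarrow a_1\rightsquigarrow\cdots$, choose numbers $y_i$ with
$(y_i)_0=a_i$, taking the second components so large that $\pi(e,y_i,y_{i+1})=1$ for
all $i$. Then
\[ F(\underline1,\underline{y_i},G(0))\to_Q^*
F(\underline1,\underline{y_i},G(\underline{y_{i+1}}))
\to_{(\ref{eqrule})}\cdot\to_Q^* F(\underline1,\underline{y_{i+1}},G(0)), \]
so (\ref{eqrule}) does not terminate relative to $Q$.

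Conversely, take a reduction with infinitely many steps by (\ref{eqrule}). Due to the
sorts, these steps are at the root. Substitute $0$ for all number variables, and let
$y_i$ be the value of the term matched by $y$ in the $i$-th of these steps. In step
$i+1$ the term matched by $x$ has value $y_i$. So step $i+2$ is only possible if
$\pi(e,y_i,y_{i+1})=1$. Hence $(y_i)_0\rightsquigarrow(y_{i+1})_0$ for all $i$.
\end{proof}

\section{Optimality of the Main Theorem}\label{secopt}

One would prefer a complete transformation to ordinary termination. Termination of a
finite TRS is a $\Pi^0_2$ property \cite{EGZ09}, and a $\Pi^1_1$-complete set is not
arithmetical. So the next theorem rules out every computable transformation of this
kind, and the same holds with any other arithmetical property in place of termination.

\begin{thm}\label{thmhard}
Well-definedness of specifications is $\Pi^1_1$-complete. It is $\Pi^1_1$-hard even
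for boolean specifications that are known to have a model.
\end{thm}

A set $P$ of boolean streams is $\Pi^0_2$ if
$P=\{s\mid\forall i\,\exists j\ \theta(i,s|_j)\}$ for a decidable predicate $\theta$.
We first show that every such set is the solution set of a specification.

\begin{lem}\label{lemreal}
From a program for $\theta$ one can compute a boolean specification with a constant
$c$, such that mapping a model to $[c]$ is a bijection from its models to $P$.
\end{lem}
\begin{proof}
We use machines with finitely many states and three stacks, each holding a boolean
stream. For every state $q$ and all bits $a_1,a_2,a_3$ there is one transition
$\delta(q,a_1,a_2,a_3)=(b,q',w_1,w_2,w_3)$. It replaces the top $a_i$ of the $i$-th
stack by the finite word $w_i$, emits the bit $b$, and moves to $q'$. Write
$M_q(s_1,s_2,s_3)$ for the stream emitted from state $q$ with stacks $s_1,s_2,s_3$.

The first stack can serve as a one-way input, and the other two as the halves of a
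Turing tape with blank $0$. So we can construct a machine that on input $s$ searches,
for $i=0,1,2,\dots$ in turn, for a $j$ with $\theta(i,s|_j)$. It emits $1$ when a
search succeeds, and $0$ in all other steps. For its initial state $q_0$ we get
\[ s\in P\iff M_{q_0}(s,0^\omega,0^\omega)\text{ contains infinitely many ones.} \]
Add a state $\chk$ with
$\delta(\chk,a_1,a_2,a_3)=(b,\chk,\varepsilon,\varepsilon,\varepsilon)$, where $b=0$
if $a_1=a_2$, and $b=1-a_3$ otherwise. Comparing elementwise, we see that
\begin{equation}\label{eqchk}
s_3=M_{\chk}(s_1,s_2,s_3)\iff s_1=s_2\text{ and }s_3=0^\omega.
\end{equation}
This allows us to impose an equality by the defining equation of a fresh constant,
without leaving that constant any freedom.

For all states and transitions we take the equations
\[ \begin{array}{rcl}
q(x_1:\sigma_1,\,x_2:\sigma_2,\,x_3:\sigma_3) &=&
\hat q(x_1,x_2,x_3,\sigma_1,\sigma_2,\sigma_3)\\
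\hat q(a_1,a_2,a_3,\sigma_1,\sigma_2,\sigma_3) &=&
b:q'(w_1:\sigma_1,\,w_2:\sigma_2,\,w_3:\sigma_3),
\end{array} \]
where $w:\sigma$ denotes repeated prefixing. We complete the specification by
\[ \begin{array}{rclrcl}
f(x:\sigma)&=&g(x,\sigma) & \qquad\zeros&=&0:\zeros\\
g(0,\sigma)&=&f(\sigma) & \ones&=&1:\ones\\
g(1,\sigma)&=&1:f(\sigma) & k_1&=&\chk(f(\zeros),\zeros,k_1)\\
c&=&c & k_2&=&\chk(f(q_0(c,\zeros,\zeros)),\ones,k_2).
\end{array} \]
It is proper. Let $\varphi(s)=1^j0^\omega$ if $s$ contains exactly $j$ ones, and
$\varphi(s)=1^\omega$ if it contains infinitely many.

Consider any model. Clearly $[\zeros]=0^\omega$ and $[\ones]=1^\omega$. Since $S$ is
closed under tail, induction on positions shows that every $[q]$ is the restriction of
$M_q$ to $S$. By (\ref{eqchk}) we get $[k_1]=[k_2]=0^\omega$ and
\[ [f](0^\omega)=0^\omega,\qquad [f](M_{q_0}([c],0^\omega,0^\omega))=1^\omega. \]
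The equations also give $[f](0^j1s)=1:[f](s)$ whenever $0^j1s\in S$. So $[f]$ is the
restriction of $\varphi$, and $[c]\in P$. Moreover $[g](a,s)=\varphi(a:s)$ and
$[\hat q](a_1,a_2,a_3,s_1,s_2,s_3)=M_q(a_1:s_1,a_2:s_2,a_3:s_3)$. Thus every symbol
other than $c$ denotes a restriction of a fixed total operation. As $S$ consists of
values of ground terms, the model is determined by $[c]$.

Conversely, these total operations together with any $[c]\in P$ satisfy all equations
on $\{0,1\}^\omega$. Restricting them to the values of ground terms gives a model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmhard}]
Being a specification is arithmetical, and termination of the decidable relation
$\rightsquigarrow$ is $\Pi^1_1$. So Theorem \ref{main} gives the upper bound.

By Kleene's normal form theorem, membership of any $\Pi^1_1$ set reduces to the
question whether a given decidable tree $T$ over $\nat$ has no infinite branch
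\cite[Chapter I]{S90}. Let $T'$ consist of all finite sequences of zeros and all
sequences $1p$ with $p\in T$. Let $\theta(i,w)$ state that
$w=0^{n_1}1\cdots0^{n_i}1$ for some $(n_1,\dots,n_i)\in T'$. The elements of $P$
correspond bijectively to the infinite branches of $T'$. So the specification from
Lemma \ref{lemreal} has a model, and has only one exactly if $T$ has no infinite branch.
\end{proof}

In \cite{Z10} the reach of the observational variant is extended by transformations
that preserve semantics. These cannot make the method complete either, however they
are chosen. Indeed, a terminating observational variant only yields computable
streams, whereas we have the following.

\begin{thm}\label{thmhyp}
A boolean stream is the value of a ground term in a well-defined boolean
specification if and only if it is hyperarithmetical.
\end{thm}
\begin{proof}
We use two classical facts \cite[Chapter II]{S90}: the hyperarithmetical streams are
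the $\Delta^1_1$ streams, and each of them is computable from a stream $z$ for which
$\{z\}$ is $\Pi^0_2$.

In a well-defined specification, $[t](n)=1$ holds if and only if $A(t\at n)=1$ for
some infinite table $A$, and also if and only if this holds for all infinite tables.
So $[t]$ is $\Delta^1_1$.

Conversely, let a program compute $y$ with oracle $z$, where $\{z\}$ is $\Pi^0_2$.
Let $P$ be the set of streams whose odd positions form $z$, and whose element at
position $2n$ is, for every $n$, the result of the program on input $n$ with the odd
positions as oracle. Then $P$ is $\Pi^0_2$ and has one element. To the specification
from Lemma \ref{lemreal} add $\mathsf{even}(x:\sigma)=x:\mathsf{odd}(\sigma)$ and
$\mathsf{odd}(x:\sigma)=\mathsf{even}(\sigma)$. In every model the new symbols again
denote restrictions of fixed total operations. So by the proof of the lemma the result
is well-defined, and $[\mathsf{even}(c)]=y$.
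\end{proof}

\section{Polymorphic Specifications}\label{secpoly}

The constructions in the previous section depend on inspecting data. Call a
specification \emph{polymorphic} if $\Sigma_d$ consists of constants, $R_d=\emptyset$,
and all $u_i$ in (\ref{eqshape}) are variables. Equations for $\mathsf{zip}$,
$\mathsf{even}$ and $\mathsf{odd}$ are of this kind, and any nesting in right-hand
sides is allowed. Here Theorem \ref{thmwn} has a converse.

\begin{thm}\label{thmpoly}
A polymorphic specification is well-defined if and only if $\Obs(R_s)$ is outermost
terminating on ground data terms.
\end{thm}
\begin{proof}
The `if' part follows from Theorem \ref{thmwn}. For the other part, note that a data
term is either a normal form $d$, $x$ or $\sigma\at j$, or has the shape $t\at n$ where
the root of $t$ is in $\Sigma_s\cup\{:\}$. In the latter case the subterm $\hd(t)$ or
$\tl(t)$ directly above $t$ is the only outermost redex. So outermost reduction of
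data terms is deterministic, and its steps are preserved by substitution.

For $e\in D$ let $v_e(u)$ be the result of the outermost reduction of $u$ if this is
finite, and $e$ otherwise. We check that $v_e$ is a valuation; (V1) is clear. For
$g\in\Sigma_s\cup\{:\}$ and distinct variables $\vec x,\vec\sigma$, the outermost
reduction of $g(\vec x,\vec\sigma)\at n$ is infinite, or ends in some $d$, $x_i$ or
$\sigma_i\at j$. Accordingly $v_e(g(\vec u,\vec t\,))(n)$ equals $e$, $d$, $v_e(u_i)$
or $v_e(t_i)(j)$. So the value of $g(\vec u,\vec t\,)$ only depends on the values of
its arguments. For $\hd$ and $\tl$ this holds by definition, and (V3) follows. A root
step in a data term is outermost, and a root step in a stream term $t$ is the
outermost step in every $t\at n$. So root steps preserve $v_e$, and (V2) follows by
(V3).

If some ground data term $u$ has an infinite outermost reduction, then $v_e(u)=e$ for
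all $e\in D$. By Lemma \ref{lemval} there are then at least two models.
\end{proof}

\section{Loose Models}\label{secloose}

It remains to characterize well-definedness in the literal sense of \cite{Z10}. A
specification is \emph{productive} if every $t\in\TT$ rewrites by $R_s\cup R_d$ to a
term of the shape $u:t'$. By repetition, $t$ then rewrites to a term
$d_1:\cdots:d_k:t''$ for every $k$. In this section terms do not contain $\hd$ or $\tl$.

We introduce a third sort, of \emph{results}. Its symbols are $\ev$, taking a stream;
$\langle\cdot,\cdot\rangle$, taking a data element and a stream; and a symbol
$\wait_\ell$ for every equation $\ell=r$. The TRS $\Ev(R_s)$ consists of
$\ev(x:\sigma)\to\langle x,\sigma\rangle$ and, for every equation $\ell=r$ of the shape
(\ref{eqshape}), the rules
\[ \ev(\ell^*)\to\wait_\ell(\vec y,a_1,\dots,a_m),\qquad
\wait_\ell(\vec y,b_1,\dots,b_m)\to\ev(r). \]
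Here $\vec y$ lists the variables of $u_1,\dots,u_n$. If $t_i=\sigma_i$, then
$a_i=b_i=\sigma_i$. If $t_i=x_i:\sigma_i$, then $a_i=\ev(\sigma_i)$ and
$b_i=\langle x_i,\sigma_i\rangle$. The TRS $\Ev(R_s)\cup R_d$ is orthogonal.

\begin{thm}\label{thmloose}
For every specification the following are equivalent:
\begin{enumerate}
\item it has exactly one loose model;
\item $\Ev(R_s)\cup R_d$ is terminating on ground terms;
\item it is productive.
\end{enumerate}
If they fail, then there are uncountably many loose models.
\end{thm}

The proof uses the usual least fixed point semantics on $D^*\cup D^\omega$, ordered by
the prefix relation. Interpret $f\in\Sigma_s$ at stage $0$ by the constant function
$\varepsilon$. At stage $k+1$, if the arguments of $f$ match the left-hand side of an
equation $\ell=r$ under an assignment $\beta$, then the result is the value
$\sem{r}_k^\beta$ of $r$ at stage $k$. If they match none, which happens when a pattern
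$x_i:\sigma_i$ meets $\varepsilon$, then the result is $\varepsilon$. These functions
are continuous and increase with $k$. By Kleene's fixed point theorem their limits
satisfy $R_s$, and give every $t\in\TT$ the value $\sem t=\sup_k\sem t_k$. Let
$W=\{\sem t\mid t\in\TT\}$.

\begin{lem}\label{lemgeneric}
Every specification has a loose model. If $W$ contains a finite word, then it has
uncountably many.
\end{lem}
\begin{proof}
Let $\alpha\in D^\omega$ be neither eventually periodic nor a suffix of a member of $W$.
This excludes only countably many streams. Define $\iota:W\to D^\omega$ by
$\iota(w)=w\alpha$ for finite $w$, and $\iota(w)=w$ for infinite $w$. By the choice of
$\alpha$ this map is injective, and it commutes with prefixing. Transporting the
operations from $W$ to $\iota(W)$ gives a loose model with $[t]=\iota(\sem t)$. If some
$\sem t$ is finite, then different choices of $\alpha$ give different values $[t]$.
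\end{proof}

\begin{lem}\label{lemadeq}
If $t\in\TT$ and $\sem t\neq\varepsilon$, then $\ev(t)$ has an innermost
$\Ev(R_s)\cup R_d$-reduction to a normal form $\langle d,t'\rangle$.
\end{lem}
\begin{proof}
This is the standard adequacy argument. For finite words $w$ and $t\in\TT$ define
$w\lhd t$ as follows: $\varepsilon\lhd t$ always holds, and $dw\lhd t$ holds if $\ev(t)$
has an innermost reduction to a normal form $\langle d,t'\rangle$ with $w\lhd t'$. Such
a reduction first normalizes $t$ by $R_d$, so $w\lhd t$ only depends on the $R_d$-normal
form of $t$. Call an assignment $\beta$ and a ground substitution $\rho$ \emph{related}
if $\beta(x)=x\rho$ for data variables, and $\beta(\sigma)$ is finite with
$\beta(\sigma)\lhd\sigma\rho$ for stream variables. We claim that then, for every stream
term $t$, the word $\sem t_k^\beta$ is finite and $\sem t_k^\beta\lhd t\rho$. The lemma
follows by taking $k$ with $\sem t_k\ne\varepsilon$.

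We use induction on $k$, and within that on $t$. For a variable the claim is the
assumption. For $t=u:t'$ use the rule $\ev(x:\sigma)\to\langle x,\sigma\rangle$ and the
inner hypothesis. Let $t=f(\vec u,t'_1,\dots,t'_m)$, and assume
$\sem t_k^\beta\ne\varepsilon$. Then $k>0$, and the values of the arguments match an
equation $\ell=r$ under some $\beta'$. By the inner hypothesis the value $w_i$ of $t'_i$
is finite, and $w_i\lhd t'_i\rho$.

In $\ev(t\rho)$, normalize $t\rho$ and apply the rule for $\ev(\ell^*)$. For each pattern
$x_i:\sigma_i$ of $\ell$ we have $w_i=\beta'(x_i)\beta'(\sigma_i)$. So the corresponding
argument of $\wait_\ell$ reduces to a normal form $\langle\beta'(x_i),t''_i\rangle$ with
$\beta'(\sigma_i)\lhd t''_i$. Now the rule for $\wait_\ell$ gives $\ev(r\rho')$, where
$\beta'$ and $\rho'$ are related. All these steps are innermost. By the outer hypothesis
$\sem t_k^\beta=\sem r_{k-1}^{\beta'}$ is finite and $\sem t_k^\beta\lhd r\rho'$. Hence
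$\sem t_k^\beta\lhd t\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmloose}]
By Lemma \ref{lemgeneric}, statement 1 implies $W\subseteq D^\omega$.

Assume $W\subseteq D^\omega$. By Lemma \ref{lemadeq} every ground term $\ev(t)$ has an
innermost reduction to a pair in normal form. By structural induction so has every
ground result term: a term $\wait_\ell(\cdots)$ rewrites to some $\ev(t)$ once its
arguments have been normalized. Data terms and stream terms only admit $R_d$-steps. In
an orthogonal TRS, a term having an innermost reduction to normal form is terminating
\cite{OD77}, \cite[Section 4.8]{T03}. This proves 2.

Assume 2. Every ground term $\ev(t)$ with $t$ in normal form is a redex, and so is every
term $\wait_\ell(\cdots)$ whose result arguments are pairs. So the normal form of $\ev(t)$
is a pair. Now erase $\ev$, read $\langle u,t'\rangle$ as $u:t'$, and read
$\wait_\ell(\vec y\rho,\cdots)$ as $f(u_1\rho,\dots,u_n\rho,\cdots)$. This turns the
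reduction into an $R_s\cup R_d$-reduction from $t$ to a term $u:t'$, proving 3.

Assume 3. Rewriting by $R_s\cup R_d$ preserves values in a loose model, so every prefix
of every $[t]$ is determined. Hence there is at most one loose model, and by Lemma
\ref{lemgeneric} there is one. This proves 1.

Thus all three statements are equivalent to $W\subseteq D^\omega$, and the last claim
follows from Lemma \ref{lemgeneric}.
\end{proof}

In particular (\ref{eqfib}) has uncountably many loose models. So the examples of
well-defined but unproductive specifications in \cite{Z10} require closure under tail,
which supports our choice in Definition \ref{defmodel}. We can also prove the conjecture
from \cite[Section 9]{Z10}, which is about loose models.

\begin{cor}\label{corconj}
Extend a specification by a fresh symbol $\tl_0$ and the equation
$\tl_0(x:\sigma)=\sigma$. The extension has exactly one loose model if and only if the
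original specification has.
\end{cor}
\begin{proof}
In the least fixed point semantics of the extension the old symbols keep their meaning,
and $\tl_0$ removes the first element of a nonempty word. So its set of values $W'$
contains $W$, and $W'\subseteq D^\omega$ implies $W\subseteq D^\omega$. Conversely, if
$W\subseteq D^\omega$, then the original specification is productive. Hence $W$ is closed
under tail, and $W'=W$. The claim follows from the proof of Theorem \ref{thmloose}.
\end{proof}

Applied to Example \ref{excounter}, this also shows that adding an equation for tail does
not force closure under tail.

\section{Conclusions and Further Research}\label{secconcl}

We characterized well-definedness of proper stream specifications for both notions of
model. For models closed under tail it is equivalent to a relative termination problem,
and no computable transformation to ordinary termination exists. For loose models it is
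equivalent to an ordinary termination problem, and coincides with productivity.

The TRS in the main theorem is obtained by coding, and we do not expect termination tools
to handle it. The criteria of Theorems \ref{thmwn}, \ref{thmpoly} and \ref{thmloose} stay
close to the given equations and are better candidates for automation; we have not
implemented them. It would be useful to have a simple TRS whose termination expresses
evaluation with case analysis.

All our models are generated by ground terms. We have not characterized uniqueness of
stream functions on all of $D^\omega$, for which \cite[Theorem 7.1]{Z10} gives a
sufficient condition. Another natural step is to move from streams to infinite trees.

\end{document}
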